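\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Random Planes and the Uniform Electron Gas}
\author{Claude}
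\date{Autonomous unpublished manuscript}
\keywords{Uniform electron gas, local density approximation, thermodynamic
limit, Poisson hyperplanes, Yukawa potential, optimal transport}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Lewin, Lieb and
Seiringer that the indirect Coulomb energy of a slowly varying density is
given, to leading order, by the classical Uniform Electron Gas. Cutting space
along Poisson random planes turns the Coulomb potential exactly into the Yukawa
potential, and this gives the lower bound. A variance estimate fixes the number
of particles, and this gives the upper bound. The existence of the
thermodynamic limit follows at the same time. The argument extends to all Riesz
potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the \emph{Local Density Approximation} of Density Functional
Theory~\cite{HK,KS}, each small region of a system of electrons is treated as a
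piece of a \emph{Uniform Electron Gas} (UEG). For classical electrons, Lewin,
Lieb and Seiringer~\cite{LLS18} turned this prescription into a theorem. It
concerns the \emph{indirect Coulomb energy} of a density $\rho\geq0$ of integer
mass $N$,
\begin{equation}\label{eq:E}
E(\rho):=\inf_{\bP}\int_{\R^{3N}}\sum_{j<k}\frac{d\bP(x_1,\dots,x_N)}{|x_j-x_k|}
-\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,
\end{equation}
where $\bP$ runs over the probability measures whose $N$ one-particle marginals
add up to $\rho$. They define the energy of the UEG as the limit
\begin{equation}\label{eq:eUEG}
e_{\rm UEG}:=\lim_{N\to\infty}\frac{E(\1_{\Omega_N})}{|\Omega_N|}
\end{equation}
along growing regular domains of integer volume~\cite[Thm.~2.6]{LLS18}. Their
main result~\cite[Thm.~4.1]{LLS18} is that
\begin{equation}\label{eq:LDA}
\lim_{N\to\infty}\frac{E\big(\rho(\cdot/N^{1/3})\big)}{N}
=\lim_{N\to\infty}\frac{E(N\rho)}{N^{4/3}}
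=e_{\rm UEG}\int_{\R^3}\rho^{4/3}
\end{equation}
for every continuous $\rho\geq0$ of integer mass with
$\sum_{k\in\Z^3}\sup_{k+[0,1)^3}\rho<\infty$.

Any proof has to face two difficulties: the Coulomb potential has long range,
and the number of particles in a subregion is random although the total number
is fixed. In~\cite{LLS18} the first is handled by the Graf--Schenker
inequality~\cite{GS}, which decouples the tetrahedra of a randomly placed
tiling. For the second, the thermodynamic limit is constructed in both the
canonical and the grand-canonical ensemble, from subadditivity and the
Lieb--Oxford inequality~\cite{LO}. The two limits are then identified by
permuting states with rational weights among many cells. Cotar and
Petrache~\cite{CP} proved~\eqref{eq:LDA} for all Riesz potentials $|x|^{-s}$ on
$\R^d$, $0<s<d$, and all $\rho\in L^1\cap L^{1+s/d}$, by extending the
decomposition of Fefferman and Gregg~\cite{Fef,Gre}, which rests on packings by
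balls of many sizes. The method of~\cite{LLS18} was made quantitative
in~\cite[Appendix]{LLS20} and adapted to periodic densities in~\cite{CL}, in
both cases for the grand-canonical energy.

In this paper we prove~\eqref{eq:eUEG} and~\eqref{eq:LDA} together, for every
bounded density of integer mass, without any of these tools. Apart from
elementary analysis and probability, we only use the Fourier transforms of the
Coulomb and Yukawa potentials.

Let us describe the argument. In Section~\ref{sec:UEG} we define a constant
$e_*$ as an infimum: it is the lowest indirect energy per unit volume of a
random configuration in a cube, with density at most one. We then prove two
facts about it.

The first is that the \emph{Yukawa} indirect energy per unit volume of such a
configuration is also at least $e_*$. Indeed, cut the cube along Poisson random
planes and resample the configuration independently in each cell. The density
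does not change, and the interaction survives only inside the cells. Two points
share a cell with probability $e^{-\eps|x-y|}$, so on average $1/|x|$ is
replaced by $e^{-\eps|x|}/|x|$. Since the Yukawa potential has short range, the
lower bound in~\eqref{eq:LDA} then reduces to neglecting a surface term. The
shape of the cells plays no role.

The second is that a union of small independent blocks can be completed, by
adding independent particles, to a state with exactly $N$ particles and exactly
the prescribed density. The cost is an explicit covariance, of order $N^{2/3}$.
Filling space with copies of one almost optimal block thus gives the upper
bound, directly for the canonical energy~\eqref{eq:E}.

The two bounds are carried out in Section~\ref{sec:limit}, which completes the
proof. Section~\ref{sec:Riesz} is a supplement, in which we recover the theorem
of Cotar and Petrache by the same method. We obtain no rate of convergence, and
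we do not discuss the quantum gas of~\cite[Sec.~5]{LLS18}.

Several ingredients are borrowed. Averaging over partitions and discarding a
remainder of positive type is the idea of Conlon, Lieb and Yau~\cite{CLY}, who
used Yukawa potentials for this purpose, and of Graf and Schenker~\cite{GS}. The
additivity of the indirect energy for independent systems, its use with rescaled
cubes in the upper bound, and the comparison with a Yukawa potential at bounded
density all appear in~\cite{LLS18}. The exponential law for Poisson hyperplanes
is classical in stochastic geometry~\cite{Swi,SW}; see~\cite{OT} for its use,
also with a random intensity, to represent kernels. Compensating charge by
additional particles is close in spirit to the fluid layer of~\cite{LLS19} and
to the neutralization step in~\cite{Csi}. To our knowledge, what is new is the
use of Poisson planes to localize the Coulomb energy, together with
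Lemma~\ref{lem:completion} and the resulting proof.

\section{The Uniform Electron Gas as a minimization problem}\label{sec:UEG}

\subsection{States and their indirect energy}

By a \emph{state} we mean a random configuration
$X=\sum_{j=1}^{|X|}\delta_{x_j}$ in $\R^3$ whose number of particles $|X|$ is
bounded by a deterministic constant, and whose mean is a bounded function
$\rho_X$, called its \emph{density}. Thus $\av{X(f)}=\int f\rho_X$, where
$X(f):=\sum_jf(x_j)$ and $\av{\cdot}$ is the expectation. The restriction of $X$
to a set $A$ is denoted by $X|_A$.

Let $w(x)=1/|x|$. For an even potential $0\leq v\leq w$ we set
$D_v(f,g):=\frac12\iint v(x-y)f(x)g(y)\,dx\,dy$ and
\[
\cE_v(X):=\Big\langle\sum_{j<k}v(x_j-x_k)\Big\rangle-D_v(\rho_X,\rho_X)
\ \in(-\infty,+\infty],
\]
and we drop the index when $v=w$. Then $E(\rho)$ is the infimum of $\cE(X)$ over
the states with $\rho_X=\rho$ and $|X|=N$ almost surely. We use three elementary
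rules.

\smallskip
\emph{Independence.} If $X$ and $X'$ are independent, their mean interaction is
$2D_v(\rho_X,\rho_{X'})$, and hence
\begin{equation}\label{eq:add}
\cE_v(X+X')=\cE_v(X)+\cE_v(X').
\end{equation}

\emph{Scaling.} Multiplying all positions by $a^{-1/3}$ changes the density into
$a\rho_X(a^{1/3}\,\cdot)$ and multiplies $\cE(X)$ by $a^{1/3}$.

\smallskip
\emph{Deletion.} If $X'$ is obtained from $X$ by deleting particles, in any
random way, then
\begin{equation}\label{eq:delete}
\cE_v(X')\leq\cE_v(X)+\|v*\rho_X\|_\infty\int(\rho_X-\rho_{X'}).
\end{equation}
This is because the pair energy does not increase, while the direct term drops
by $D_v(\rho_X+\rho_{X'},\rho_X-\rho_{X'})$. An example is \emph{thinning} by a
function $0\leq q\leq1$: each particle $x_j$ is kept independently with
probability $q(x_j)$, so that $\rho_{X'}=q\rho_X$.

\smallskip
A cube will always be a translate of $[0,L)^3$ for some $L>0$. We define
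\begin{equation}\label{eq:estar}
e_*:=\inf\left\{\frac{\cE(X)}{|Q|}\ :\ Q\text{ a cube},\
X\text{ a state with }\rho_X\leq\1_Q\right\}.
\end{equation}
A single particle distributed uniformly in a unit cube shows that $e_*<0$. By
scaling,
\begin{equation}\label{eq:cube}
\cE(X)\geq e_*\,a^{4/3}|Q|\qquad\text{whenever }\rho_X\leq a\1_Q,\quad a>0.
\end{equation}

\subsection{Screening by random planes}

For $\eps>0$, let $Y(x):=e^{-\eps|x|}/|x|$ be the Yukawa potential. Note that
$\int Y=4\pi/\eps^2$ and $\int|x|Y(x)\,dx=8\pi/\eps^3$.

\begin{lemma}[Coulomb and Yukawa energies]\label{lem:Yukawa}
The constant $e_*$ is finite. For every $\eps>0$ and every state $X$,
\begin{equation}\label{eq:CY}
\cE(X)\geq\cE_Y(X)-\frac\eps2\int\rho_X.
\end{equation}
If $\rho_X\leq a\1_Q$ for a cube $Q$ and some $a\geq0$, then
\begin{equation}\label{eq:cubeY}
\cE_Y(X)\geq e_*\,a^{4/3}|Q|.
\end{equation}
\end{lemma}

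\begin{proof}
The function $g=w-Y$ is bounded and continuous, with $g(0)=\eps$, and its
Fourier transform $4\pi|k|^{-2}-4\pi(|k|^2+\eps^2)^{-1}$ is positive. Therefore
\[
0\leq\av{D_g(X-\rho_X,X-\rho_X)}=\cE_g(X)+\frac\eps2\int\rho_X,
\]
which is~\eqref{eq:CY}. If $\rho_X\leq\1_Q$, we also have
$\cE_Y(X)\geq-D_Y(\1_Q,\1_Q)\geq-2\pi\eps^{-2}|Q|$. Hence
$e_*\geq-2\pi\eps^{-2}-\eps/2$.

We turn to~\eqref{eq:cubeY}, which is trivial for $a=0$. Choose $R$ such that
$Q\subset\{|z|\leq R\}$, and draw $(\omega,u)$ uniformly from
$\mathbb S^2\times[-R,R]$. Given $x,y\in Q$, the half-space
$\{z:\omega\cdot z\leq u\}$ contains exactly one of these two points with
probability
\[
\frac{\bE\,|\omega\cdot(x-y)|}{2R}=\frac{|x-y|}{4R}.
\]
Take $n$ independent half-spaces of this kind, where $n$ is a Poisson variable
of mean $4R\eps$. They cut $Q$ into a finite partition $\pi$, and
\begin{equation}\label{eq:planes}
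\bP\big(x\text{ and }y\text{ lie in the same cell of }\pi\big)
=\bE\left(1-\frac{|x-y|}{4R}\right)^{n}=e^{-\eps|x-y|}.
\end{equation}
Applying Tonelli's theorem to each of the two terms of the energy, we obtain the
identity
\begin{equation}\label{eq:identity}
\cE_Y(X)=\bE_\pi\sum_{K\in\pi}\cE(X|_K).
\end{equation}
For a fixed $\pi$, let $(X^K)_{K\in\pi}$ be independent copies of $X$. Then
$X^\pi:=\sum_KX^K|_K$ is a state with the same density as $X$.
By~\eqref{eq:add} and~\eqref{eq:cube},
\[
\sum_{K\in\pi}\cE(X|_K)=\cE(X^\pi)\geq e_*\,a^{4/3}|Q|.
\]
Averaging over $\pi$ gives~\eqref{eq:cubeY}.
\end{proof}

\subsection{Fixing the number of particles}

The next lemma is our only passage from a random to a fixed number of particles.

\begin{lemma}[Completion of a state]\label{lem:completion}
Let $\rho\geq0$ be bounded, with integer mass $N\geq1$, and let $0<\delta<1$.
Let $X=\sum_iX_i$ be a finite sum of independent states with $|X_i|\leq b$ for
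all $i$, and assume that $\rho_X\leq(1-\delta)\rho$. Then
\begin{equation}\label{eq:completion}
E(\rho)\leq\cE(X)+\frac{5b}{\delta^3}\,\|w*\rho\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=\|w*\rho\|_\infty$. By independence, we have for every $|f|\leq1$
\begin{equation}\label{eq:var}
\Var X(f)\leq\sum_i\av{|X_i|^2}\leq b\av{|X|}\leq bN.
\end{equation}

\step{Step 1. Discarding the configurations with too many particles.}
Let $S:=X\,\1(|X|>N)$ and $X':=X-S$, so that $|X'|\leq N$. Since
$\av{|X|}\leq(1-\delta)N$, we have $|X|-\av{|X|}\geq\delta|X|$ on the event
$|X|>N$. With~\eqref{eq:var} for $f=1$, this gives
\[
N\av{|S|}\leq\av{|S|^2}\leq\frac{\Var|X|}{\delta^2}\leq\frac{bN}{\delta^2}.
\]
By~\eqref{eq:delete} and the triangle inequality for standard deviations, it
follows that
\begin{equation}\label{eq:Xprime}
\cE(X')\leq\cE(X)+\frac{bV}{\delta^2},\qquad
\Var X'(f)\leq\frac{4bN}{\delta^2}\quad\text{for }|f|\leq1.
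\end{equation}

\step{Step 2. Adding the missing particles.}
The number $n:=N-|X'|\geq0$ has mean $m\geq\delta N$, and
$\mu:=(\rho-\rho_{X'})/m$ is a probability density. Given $X'$, add to it $n$
independent particles of law $\mu$. The resulting state $Z$ has exactly $N$
particles, and its density is $\rho_{X'}+m\mu=\rho$.

Put $\varphi=w*\mu$ and $\gamma=D(\mu,\mu)=\frac12\int\varphi\mu$. Both lie
between $0$ and $V/(\delta N)$. In passing from $X'$ to $Z$, the mean pair
energy increases by $\av{nX'(\varphi)}+\gamma\av{n(n-1)}$, and the direct term
increases by $m\av{X'(\varphi)}+\gamma m^2$. Hence
\begin{align*}
\cE(Z)-\cE(X')&=\Cov\big(n,X'(\varphi)\big)+\gamma\,(\Var n-m)\\
&=\Cov\big(X'(1),X'(\gamma-\varphi)\big)-\gamma m
\ \leq\ \frac{4bN}{\delta^2}\,\frac{V}{\delta N},
\end{align*}
by the Cauchy--Schwarz inequality and~\eqref{eq:Xprime}. As
$E(\rho)\leq\cE(Z)$, this proves~\eqref{eq:completion}.
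\end{proof}

\section{The limit of slowly varying densities}\label{sec:limit}

We can now state the main result.

\begin{theorem}[Thermodynamic limit and scaled densities]\label{thm:main}
\leavevmode

\noindent{\rm(i)} Let $\rho_0>0$ and let $\Omega_N\subset\R^3$ be bounded
measurable sets such that $\rho_0|\Omega_N|\in\N$, $|\Omega_N|\to\infty$ and
\begin{equation}\label{eq:vanHove}
\big|\{x:{\rm d}(x,\partial\Omega_N)\leq r\}\big|=o(|\Omega_N|)
\qquad\text{for every }r>0.
\end{equation}
Then $E(\rho_0\1_{\Omega_N})/|\Omega_N|\to e_*\,\rho_0^{4/3}$. In particular,
the limit~\eqref{eq:eUEG} exists and $e_{\rm UEG}=e_*$.

\smallskip
\noindent{\rm(ii)} For every $\rho\geq0$ in $L^1(\R^3)\cap L^\infty(\R^3)$ with
$\int\rho\in\N$,
\begin{equation}\label{eq:main}
\boxed{\lim_{N\to\infty}\frac{E\big(\rho(\cdot/N^{1/3})\big)}{N}
=\lim_{N\to\infty}\frac{E(N\rho)}{N^{4/3}}
=e_{\rm UEG}\int_{\R^3}\rho(x)^{4/3}\,dx.}
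\end{equation}
\end{theorem}

For the Fisher-regular domains used in~\cite{LLS18}, the left side
of~\eqref{eq:vanHove} is eventually at most
$|\Omega_N|\,\eta(r|\Omega_N|^{-1/3})$, where $\eta(t)\to0$ as $t\to0$. So~(i)
applies to them, and our $e_{\rm UEG}$ is the constant of~\cite{LLS18}. The
densities of~\cite[Thm.~4.1]{LLS18} are bounded and integrable, so that theorem
is contained in~(ii).

Both statements come from one estimate. Tile $\R^3$ with the cubes
$Q=\ell k+[0,\ell)^3$, $k\in\Z^3$, let $a_Q$ be the mean value of $\rho$ on $Q$,
and set $\bar\rho_\ell:=\sum_Qa_Q\1_Q$.

\begin{proposition}[Local density approximation]\label{prop:LDA}
For every $\delta>0$ there is a constant $C_\delta$ such that
\begin{equation}\label{eq:estimate}
\left|E(\rho)-e_*\int\rho^{4/3}\right|\leq\delta N
+C_\delta\left(\frac N\ell+\|\rho-\bar\rho_\ell\|_1+N^{2/3}\right)
\end{equation}
for all $\ell\geq1$ and all $0\leq\rho\leq1$ of integer mass $N\geq1$.
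\end{proposition}

\begin{proof}
Note that $0\leq a_Q\leq1$ and $\sum_Qa_Q\ell^3=N$.

\step{Step 1. Lower bound.}
Let $X$ be any state with $\rho_X\leq\rho$. Thinning it by
$q=\min(1,\bar\rho_\ell/\rho)$, with $q=1$ where $\rho=0$, we obtain a state
$X'$ with $\rho_{X'}\leq\bar\rho_\ell$. The mass lost is at most
$\int(\rho-\bar\rho_\ell)_+$, so that~\eqref{eq:delete} gives
\[
\cE_Y(X)\geq\cE_Y(X')-\frac{4\pi}{\eps^2}\,\|\rho-\bar\rho_\ell\|_1.
\]
Next we drop the repulsion between particles in different cubes, which is
nonnegative, and obtain
\[
\cE_Y(X')\geq\sum_Q\cE_Y(X'|_Q)
-\frac12\sum_Qa_Q\int_Q\int_{\R^3\setminus Q}Y(x-y)\,dy\,dx.
\]
By~\eqref{eq:cubeY}, the first sum is at least $e_*\int\bar\rho_\ell^{\,4/3}$.
By Jensen's inequality and $e_*<0$, this is at least $e_*\int\rho^{4/3}$. The
double integral is a surface term:
\[
\int Y(z)\,|Q\setminus(Q+z)|\,dz\leq\sqrt3\,\ell^2\int|z|Y(z)\,dz
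=\frac{8\sqrt3\,\pi\ell^2}{\eps^3}.
\]
Altogether,
\begin{equation}\label{eq:lowerY}
\cE_Y(X)\geq e_*\int\rho^{4/3}-\frac{4\sqrt3\,\pi}{\eps^3}\,\frac N\ell
-\frac{4\pi}{\eps^2}\,\|\rho-\bar\rho_\ell\|_1.
\end{equation}
We have not used here that $N$ is an integer. The lower bound
in~\eqref{eq:estimate} follows from~\eqref{eq:CY} with $\eps=2\delta$.

\step{Step 2. Upper bound.}
We may assume that $\delta<1$. By~\eqref{eq:estar}, there is a state $B$, living
in a cube of some side $L$, with
\[
\rho_B\leq1,\qquad\cE(B)\leq(1-\delta)\,e_*L^3.
\]
Let $b$ be a bound on $|B|$ and let $\kappa=\|w*\rho_B\|_\infty$. The numbers
$L$, $b$ and $\kappa$ depend only on $\delta$.

For each cube $Q$ with $c_Q:=(1-\delta)a_Q>0$, multiply the positions in $B$ by
$c_Q^{-1/3}$. This gives a block of side $Lc_Q^{-1/3}$, density at most $c_Q$
and energy $c_Q^{1/3}\cE(B)$. The potential generated by its density is at most
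$c_Q^{1/3}\kappa\leq\kappa$. Place $n_Q=\lfloor\ell c_Q^{1/3}/L\rfloor^3$
copies of this block side by side in $Q$. Since $\sum_Qn_Q\leq N/L^3$, we obtain
finitely many blocks $B_i$. We take them independent, and their densities add up
to at most $(1-\delta)\bar\rho_\ell$. Using $\lfloor x\rfloor^3\geq x^3-3x^2$
for $x\geq0$, we find
\begin{align*}
\sum_i\cE(B_i)
&\leq(1-\delta)\,e_*\sum_Q\big(c_Q^{4/3}\ell^3-3Lc_Q\ell^2\big)\\
&\leq(1-\delta)^{7/3}e_*\int\bar\rho_\ell^{\,4/3}+3|e_*|L\,\frac N\ell.
\end{align*}

Now thin the blocks independently by $q=\min(1,\rho/\bar\rho_\ell)$, with $q=1$
where $\bar\rho_\ell=0$, and call $X$ their sum. Then
$\rho_X\leq(1-\delta)\rho$, and the total mass lost is at most
$\int(\bar\rho_\ell-\rho)_+$. By~\eqref{eq:add} and by~\eqref{eq:delete} applied
to each block,
\[
\cE(X)\leq\sum_i\cE(B_i)+\kappa\,\|\rho-\bar\rho_\ell\|_1.
\]
Since $0\leq\rho,\bar\rho_\ell\leq1$, we have
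$\int\bar\rho_\ell^{\,4/3}\leq N$ and
$\big|\int\bar\rho_\ell^{\,4/3}-\int\rho^{4/3}\big|
\leq\frac43\|\rho-\bar\rho_\ell\|_1$. Also $(1-\delta)^{7/3}\geq1-7\delta/3$.
Therefore
\begin{equation}\label{eq:upperX}
\cE(X)\leq e_*\int\rho^{4/3}+\frac73|e_*|\,\delta N
+C_\delta\left(\frac N\ell+\|\rho-\bar\rho_\ell\|_1\right).
\end{equation}
Splitting the convolution at distance $N^{1/3}$ shows that
$\|w*\rho\|_\infty\leq(2\pi+1)N^{2/3}$. Lemma~\ref{lem:completion} thus gives
$E(\rho)\leq\cE(X)+C_\delta N^{2/3}$. After renaming $\delta$, this is the upper
bound in~\eqref{eq:estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling, we may assume that $\rho_0=1$ in~(i), and that $\rho\leq1$ and
$\rho\neq0$ in~(ii). Scaling also shows that the first two quotients
in~\eqref{eq:main} are equal. We apply~\eqref{eq:estimate} to $\1_{\Omega_N}$
and to $\rho(\cdot/N^{1/3})$, with $\ell$ fixed.

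For $\1_{\Omega_N}$, only the cubes meeting $\partial\Omega_N$ contribute to the
$L^1$ norm in~\eqref{eq:estimate}. This norm is $o(|\Omega_N|)$,
by~\eqref{eq:vanHove} with $r=\sqrt3\,\ell$. For $\rho(\cdot/N^{1/3})$, it
equals $N\|\rho-\bar\rho_h\|_1$ with $h=\ell/N^{1/3}$. This is $o(N)$, because
$\bar\rho_h\to\rho$ in $L^1$ as $h\to0$. (The convergence is clear for
continuous functions of compact support, and averaging is a contraction in
$L^1$.) In both cases we divide by the mass and let $N\to\infty$, then
$\ell\to\infty$, and finally $\delta\to0$.
\end{proof}

\begin{remark}[Grand-canonical energy]\label{rmk:GC}
Let $E_{\rm GC}(\rho)$ be the infimum of $\cE(X)$ over all random finite
configurations of density $\rho$, with no bound on $|X|$. It also
satisfies~\eqref{eq:estimate}, for any real $N>0$. For the lower bound, apply
Step~1 to $X\,\1(|X|\leq n)$ and let $n\to\infty$, using monotone convergence in
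both terms of $\cE$. For the upper bound, add to the state $X$
of~\eqref{eq:upperX} an independent Poisson process of intensity $\rho-\rho_X$,
whose indirect energy is zero. The equivalence of
ensembles~\cite[Thm.~3.1]{LLS18} is thus a consequence of the proof.
\end{remark}

\section{Extension to Riesz potentials and unbounded densities}
\label{sec:Riesz}

Nothing in this section is needed for Theorem~\ref{thm:main}. We now work in
$\R^d$, with
\[
w(x)=|x|^{-s},\qquad0<s<d,\qquad p=1+s/d.
\]
States may have any density in $L^1\cap L^p$; their direct term is then finite,
by the Hardy--Littlewood--Sobolev inequality. We define $E$ and $e_*$ as before.
The following result is due to Lewin, Lieb and Seiringer~\cite{LLS18} for the
thermodynamic limit along regular domains, and to Cotar and Petrache~\cite{CP}
for scaled densities.

\begin{theorem}[Riesz potentials]\label{thm:Riesz}
The constant $e_*$ is finite and negative, and Theorem~\ref{thm:main}\,{\rm(i)}
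holds in $\R^d$ with $\rho_0^{\,p}$ in place of $\rho_0^{4/3}$. For every
$\rho\geq0$ in $L^1(\R^d)\cap L^p(\R^d)$ with $\int\rho\in\N$,
\[
\lim_{N\to\infty}\frac{E\big(\rho(\cdot/N^{1/d})\big)}{N}
=\lim_{N\to\infty}\frac{E(N\rho)}{N^{p}}=e_*\int_{\R^d}\rho^{\,p}.
\]
\end{theorem}

We use two more classical facts. By Bernstein's theorem, for $t>0$ and
$0<\alpha\leq1$ there is a probability measure $\nu$ on $[0,\infty)$ with
$e^{-tr^\alpha}=\int e^{-\tau r}d\nu(\tau)$ for all $r\geq0$. The centered
Hardy--Littlewood maximal function satisfies $\|\cM\rho\|_p\leq C\|\rho\|_p$,
and $k*\rho\leq\|k\|_1\,\cM\rho$ for every radially decreasing $k\geq0$. Step~1
below adapts the proof of the Lieb--Oxford inequality by maximal
functions~\cite{LSY,LNP}, with random cells in place of balls.

\begin{proof}
Let $\alpha=\min(s,1)$, $\beta=s/\alpha\geq1$ and $k_t(x)=e^{-t|x|^\alpha}$. The
role of the Yukawa potential is played by $Y:=w\,k_\eps$.

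\step{Step 1. The analogue of Lemma~\ref{lem:Yukawa}.}
The construction~\eqref{eq:planes} works in every dimension, with another
constant in place of $4$. If we first draw its parameter from $\nu$, we obtain a
finite random partition $\pi$ of any given cube, in which $x$ and $y$ share a
cell with probability $k_t(x-y)$. With $t=\eps$, the proof of~\eqref{eq:cubeY}
gives $\cE_Y(X)\geq e_*a^p|Q|$ for $\rho_X\leq a\1_Q$, $a>0$.

Let $X$ live in a cube and let $n_K$ be its number of particles in a cell $K$.
Since $\av{n_K(n_K-1)}\geq\max(0,\av{n_K}^2-\av{n_K})$, we have
\begin{align*}
2\cE_{k_t}(X)&=\bE_\pi\sum_{K\in\pi}\Big(\av{n_K(n_K-1)}-\av{n_K}^2\Big)\\
&\geq-\bE_\pi\sum_{K\in\pi}\av{n_K}\min\big(1,\av{n_K}\big)
\geq-\int\rho_X\min(1,k_t*\rho_X).
\end{align*}
The last step is Jensen's inequality, because the mass of $\rho_X$ in the cell
of $x$ has mean $k_t*\rho_X(x)$. Restricting to growing cubes and using
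dominated convergence, we extend the bound to all states. With $c=\|k_1\|_1$, it
implies
\begin{equation}\label{eq:kt}
\cE_{k_t}(X)\geq-\frac12\int\rho_X\min\big(1,c\,t^{-d/\alpha}\cM\rho_X\big).
\end{equation}

Let $m(t)=t^{\beta-1}/\Gamma(\beta)$ for $t>0$ and $m(t)=0$ for $t\leq0$. This
function is nondecreasing, and
\[
w=\int_0^\infty m(t)\,k_t\,dt,\qquad Y=\int_0^\infty m(t-\eps)\,k_t\,dt.
\]
Since $\beta<d/\alpha$, we have
$\int_0^\infty m(t)\min(1,cu\,t^{-d/\alpha})\,dt=Cu^{s/d}$ for $u\geq0$.
Integrating~\eqref{eq:kt} in $t$ and using
$\int\rho_X(\cM\rho_X)^{s/d}\leq C\int\rho_X^{\,p}$, we get
\begin{equation}\label{eq:LOY}
\min\big(\cE(X),\cE_Y(X)\big)\geq-C\int\rho_X^{\,p},
\end{equation}
with $C$ independent of $\eps$. In particular $e_*$ is finite, and it is
negative as before. In the same way,
\begin{equation}\label{eq:CYRiesz}
\cE(X)\geq\cE_Y(X)-\int\rho_X\,\theta_\eps(\cM\rho_X),
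\end{equation}
where
\[
\theta_\eps(u):=\frac12\int_0^\infty\big(m(t)-m(t-\eps)\big)
\min\big(1,cu\,t^{-d/\alpha}\big)\,dt.
\]
The function $\theta_\eps$ is nondecreasing and at most $Cu^{s/d}$, and it tends
to $0$ pointwise as $\eps\to0$, by dominated convergence.

\step{Step 2. Bounded densities.}
For $\rho_X\leq1$, the bound~\eqref{eq:CYRiesz} gives~\eqref{eq:CY} with
$\theta_\eps(1)$ in place of $\eps/2$. As $\int(1+|z|)Y(z)\,dz<\infty$, the proof
of~\eqref{eq:lowerY} applies, with the exponent $p$ and other constants
depending on $\eps$. Lemma~\ref{lem:completion} holds unchanged. In the upper
bound we use the inequalities
\[
\lfloor x\rfloor^d\geq x^d-d\,x^{d-\alpha},\qquad
c_Q^{\,p-\alpha/d}\leq c_Q,\qquad
\|w*\rho\|_\infty\leq CN^{1-s/d}.
\]
We obtain Proposition~\ref{prop:LDA} with $\rho^{4/3}$, $N/\ell$ and $N^{2/3}$
replaced by $\rho^{\,p}$, $N/\ell^\alpha$ and $N^{1-s/d}$. The theorem follows
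as before for the thermodynamic limit and for bounded $\rho$.

\step{Step 3. Unbounded densities.}
Write $\rho=f+g$, where $f=\rho\,\1(\rho\leq M)$ and $M$ is so large that
$f\neq0$. A subscript $N$ will indicate the dilation
$\rho_N=\rho(\cdot/N^{1/d})$. After one fixed rescaling, which only changes
$\eps$ and the constants, Step~2 applies to densities bounded by $M$.

For the upper bound, choose $\lambda_N\leq1$ with $\lambda_N\to1$ such that
$\lambda_Nf_N$ has integer mass. Then so does $\rho_N-\lambda_Nf_N$, and this is
the density of a fixed number of independent, identically distributed particles,
whose indirect energy is nonpositive. By~\eqref{eq:add},
$E(\rho_N)\leq E(\lambda_Nf_N)$. Step~2 now gives
$\limsup_NE(\rho_N)/N\leq e_*\int f^p$, and we let $M\to\infty$.

For the lower bound, let $X$ have density $\rho_N$, and let $X_1$ and $X_2$ be
its restrictions to $\{\rho_N\leq M\}$ and to the complement. Dropping their
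repulsion, we have
\[
\cE_Y(X)\geq\cE_Y(X_1)+\cE_Y(X_2)-2D_Y(f_N,g_N).
\]
Since $fg=0$ and translations are continuous in $L^1$,
\[
\frac{2D_Y(f_N,g_N)}N\leq M\int Y(z)\,
\big\|g(\cdot+N^{-1/d}z)-g\big\|_1\,dz\longrightarrow0
\qquad\text{as }N\to\infty.
\]
We apply the analogue of~\eqref{eq:lowerY} to $X_1$, the bound~\eqref{eq:LOY} to
$X_2$, and~\eqref{eq:CYRiesz} to $X$, noting that $\cM(\rho_N)=(\cM\rho)_N$.
Letting $N\to\infty$ and then $\ell\to\infty$, we arrive at
\[
\liminf_{N\to\infty}\frac{E(\rho_N)}N\geq
e_*\int f^p-C\int g^p-\int\rho\,\theta_\eps(\cM\rho).
\]
By dominated convergence, the right side tends to $e_*\int\rho^{\,p}$ as
$M\to\infty$ and $\eps\to0$.
\end{proof}

\end{document}
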